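\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\WEDGE}{\mathsf{\Lambda}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[The number of equilibrium states]{The maximum number of equilibrium states of a singular value potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for any finite tuple of real $d\times d$ matrices, invertible or not, Falconer's singular value function with parameter $s\in(0,d)$ has at most $\lceil s\rceil\binom{d}{\lceil s\rceil}$ ergodic equilibrium states whenever its pressure is finite. The bound is optimal for every non-integer $s$. For invertible matrices it was conjectured by Bochi and Morris, and we show that in this case only simultaneously triangularisable tuples attain it. Every ergodic equilibrium state satisfies a Gibbs inequality, and its support is determined by one irreducible block of the $\lceil s\rceil^{\mathrm{th}}$ exterior power. We also obtain the optimal bound for general products of singular values and for products of norms of irreducible invertible tuples.
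\end{abstract}

\maketitle

\section{Introduction and context}

A tuple of affine contractions $T_ax=A_ax+v_a$ of $\R^d$, where $a=1,\ldots,N$, determines a \emph{self-affine set}: the only nonempty compact set equal to the union of its images under the $T_a$. Falconer \cite{Fa88} showed how to estimate the dimension of this set from the singular values $\alpha_1\geq\cdots\geq\alpha_d$ of products of the linear parts. For $0<s\leq d$ and $k=\lceil s\rceil$ his \emph{singular value function} is
\[\varphi^s(A)\coloneqq\alpha_1(A)\cdots\alpha_{k-1}(A)\,\alpha_k(A)^{s-k+1},\]
and for $s\geq d$ it is $|\det A|^{s/d}$. The associated \emph{pressure} is
\[P(\varphi^s)\coloneqq\lim_{n\to\infty}\frac1n\log\sum_{a_1,\ldots,a_n=1}^N\varphi^s(A_{a_n}\cdots A_{a_1})\in[-\infty,\infty).\]
The \emph{affinity dimension} $\dim_{\mathrm{aff}}(T_1,\ldots,T_N)\coloneqq\inf\{s>0\colon P(\varphi^s)<0\}$ is an upper bound for the Hausdorff dimension of the self-affine set. Matching lower bounds are usually sought by projecting onto the set an \emph{equilibrium state} of $\varphi^s$. This is a shift-invariant probability measure $\mu$ on $\Sigma_N\coloneqq\{1,\ldots,N\}^{\mathbb N}$ which maximises
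\begin{equation}\label{eq:var}
h(\mu)+\lim_{n\to\infty}\frac1n\int\log\varphi^s(A_{x_n}\cdots A_{x_1})\,d\mu(x),
\end{equation}
where $h$ is entropy.

K\"aenm\"aki \cite{Ka04} asked whether there are only finitely many ergodic equilibrium states. For invertible matrices this was proved by Bochi and Morris \cite[Theorem~1]{BoMo18}, with the bound $\binom{d}{\lfloor s\rfloor}\binom{d}{\lceil s\rceil}$ when $s\in(0,d)\setminus\Z$. They conjectured \cite[Conjecture~7.1]{BoMo18} that the true maximum is
\[(d-\lfloor s\rfloor)\binom{d}{\lfloor s\rfloor}=\lceil s\rceil\binom{d}{\lceil s\rceil},\]
a number which K\"aenm\"aki and Morris \cite{KaMo18} had attained with diagonal matrices. We prove this conjecture, and we do so without assuming invertibility.

\begin{theorem}\label{th:main}
Let $A_1,\ldots,A_N\in M_d(\R)$ and $s\in(0,d)$, and suppose that $P(\varphi^s)>-\infty$. Put the tuple $(A_1^{\wedge\lceil s\rceil},\ldots,A_N^{\wedge\lceil s\rceil})$ in block triangular form with irreducible diagonal blocks, and let $\ell$ be the number of diagonal blocks which are not identically zero. Then the number of ergodic equilibrium states of $\varphi^s$ is at most
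\[\ell\leq\binom ds\quad\text{if }s\in\Z,\qquad\qquad\lceil s\rceil\,\ell\leq\lceil s\rceil\binom{d}{\lceil s\rceil}\quad\text{if }s\notin\Z.\]
For each ergodic equilibrium state $\mu$ there is a diagonal block $(L_1,\ldots,L_N)$ such that a cylinder $[a_1\cdots a_n]$ has positive $\mu$-measure if and only if $L_{a_n}\cdots L_{a_1}\neq0$.
\end{theorem}

If $P(\varphi^s)=-\infty$ then every invariant measure maximises \eqref{eq:var}, so the hypothesis on the pressure is necessary. For $s\geq d$ the function $\varphi^s$ is multiplicative and the problem is trivial. Our second result describes the extremal tuples and answers \cite[Question~2]{BoMo18}.

\begin{theorem}\label{th:rigid}
Let $A_1,\ldots,A_N\in GL_d(\R)$ and $s\in(0,d)$. Suppose that $\varphi^s$ has $\binom ds$ ergodic equilibrium states if $s\in\Z$, or $\lceil s\rceil\binom d{\lceil s\rceil}$ of them if $s\notin\Z$. Then $A_1,\ldots,A_N$ are simultaneously triangularisable over $\R$.
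\end{theorem}

We compare these statements with earlier work. The cases $s\leq1$ and $s\in\Z$ of Theorem~\ref{th:main} follow from the theorem of Feng and K\"aenm\"aki \cite{FeKa11} on norm potentials, as does the case $s>d-1$. In the remaining range, the conjectured bound for invertible matrices was known for $d=3$ and for triangularisable tuples \cite{KaMo18}, and for $d=4$ by work of Morris \cite{Mo18}. In general dimension the best bound known to us is that of \cite{BoMo18}, which was extended to countable alphabets in \cite{KaMo24}. For $d=10$ and $4<s<5$ it is $52920$, whereas the optimal bound is $1260$. If the $\lceil s\rceil^{\mathrm{th}}$ exterior power is irreducible then \cite{BoMo18} gives $\binom d{\lfloor s\rfloor}$ and Theorem~\ref{th:main} gives $\lceil s\rceil$.

Much less was known for singular matrices. Self-affine sets with non-invertible maps have been studied in the plane \cite{BaKo23,KaNi22}, and the difficulty of treating products of several norms without invertibility is noted in \cite[\S2.2]{Mo20}. For rational $s$, the tensor power construction used in \cite{KaLi17} gives a bound which depends on the denominator of $s$. For irrational $s\in(1,d-1)$ we know of no earlier proof even of finiteness.

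For invertible maps, deleting one map always lowers the affinity dimension \cite[Theorem~2]{BoMo18}. This fails for singular maps, and the description of supports in Theorem~\ref{th:main} supplies a substitute.

\begin{corollary}
Let $N\geq2$ and let $T_1,\ldots,T_N$ be affine contractions of $\R^d$ with affinity dimension $s\in(0,d)\setminus\Z$. Suppose that $(A_1^{\wedge\lceil s\rceil},\ldots,A_N^{\wedge\lceil s\rceil})$ is irreducible. Then $\dim_{\mathrm{aff}}(T_1,\ldots,T_{N-1})<s$ if and only if $\rank A_N>s$.
\end{corollary}

\begin{proof}
Let $k=\lceil s\rceil$, and let $P(t)$ and $P'(t)$ be the pressures of $\varphi^t$ before and after the deletion. Both are non-increasing in $t$ and convex on $(k-1,k)$, so on that interval each is either continuous or identically $-\infty$. In particular $P(s)=0$. If $\rank A_N<k$ then $P'(t)=P(t)$ for $t>k-1$ and the dimension is unchanged. If $\rank A_N\geq k$ then by Theorem~\ref{th:main} every ergodic equilibrium state gives positive measure to the cylinder $[N]$. An ergodic equilibrium state of the smaller system does not, so $P'(s)<0$. Hence $P'(t)<0$ for some $t<s$.
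\end{proof}

The argument of \cite{BoMo18} writes $\varphi^s$ as a product of powers of the norms of two exterior powers, and counts pairs of invariant pieces, one from each. We choose a piece $L$ of the higher exterior power only. For invertible matrices, the highest weight of $L$ with respect to the Zariski closure of the semigroup is a sum of $\lceil s\rceil$ weights of $\C^d$. It then remains to decide which of them receives the fractional exponent, and this accounts for the factor $\lceil s\rceil$. The use of Zariski closures to obtain quasimultiplicative potentials is due to Bochi and Morris. Morris and Sert have previously studied these potentials through the Cartan projection \cite{MoSe23} and through composition factors for the identity component \cite{MoSe25}.

For singular matrices the Zariski closure is not a group. We obtain a group by compressing the semigroup to the image of an element of least rank among those which act nontrivially on $L$, a familiar device in the theory of matrix semigroups \cite{Ok98}. Two difficulties result. The compression is not a homomorphism, so the potentials which it defines are not evidently submultiplicative. Moreover, it is not known in advance that an equilibrium state gives positive measure to the word used for the compression, so one cannot induce on that word. We resolve the first difficulty with a bilinear inequality, and the second by comparing potentials along the powers of a single matrix.

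\section{Statement of technical results}

Let $\sigma$ be the shift on $\Sigma_N$ and $\Sigma_N^*$ the set of nonempty finite words. We write $|\iii|$ for the length of a word, $[\iii]$ for its cylinder, and $x|_n$ for the word formed by the first $n$ symbols of $x\in\Sigma_N$. For $\iii=a_1\cdots a_n$ we put $A_\iii\coloneqq A_{a_n}\cdots A_{a_1}$. The notation $f\lesssim g$ means $f\leq Cg$, where $C$ may depend on objects which have been fixed but not on the variables in the inequality. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

A \emph{potential} is a function $\Phi\colon\Sigma_N^*\to[0,\infty)$. It is \emph{submultiplicative} if $\Phi(\iii\jjj)\leq\Phi(\iii)\Phi(\jjj)$, and \emph{quasimultiplicative} if $\Phi(\iii)\Phi(\jjj)\lesssim\max_{\kkk\in F}\Phi(\iii\kkk\jjj)$ for some finite set $F$. We use the same terms for functions on any semigroup. For submultiplicative $\Phi$ and an invariant probability measure $\mu$ set
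\[P(\Phi)\coloneqq\lim_{n\to\infty}\frac1n\log\sum_{|\iii|=n}\Phi(\iii),\qquad\Lambda(\Phi,\mu)\coloneqq\lim_{n\to\infty}\frac1n\int\log\Phi(x|_n)\,d\mu(x).\]
If $\mu$ is ergodic then $\frac1n\log\Phi(x|_n)\to\Lambda(\Phi,\mu)$ almost everywhere. The variational principle \cite{CaFeHu08} states that $P(\Phi)$ is the maximum of $h(\mu)+\Lambda(\Phi,\mu)$, and the maximisers are the \emph{equilibrium states} of $\Phi$. When $P(\Phi)>-\infty$ they form a compact convex set whose extreme points are ergodic.

\begin{proposition}[{Feng \cite[Theorem~5.5]{Fe11}}]\label{pr:feng}
A submultiplicative and quasimultiplicative potential $\Psi$ which is not identically zero has exactly one equilibrium state $\mu$. It satisfies the Gibbs inequality $\mu([\iii])\asymp e^{-|\iii|P(\Psi)}\Psi(\iii)$.
\end{proposition}

By a \emph{module} we mean a finite-dimensional real or complex vector space $M$ with an $N$-tuple of endomorphisms. We write $M_\iii$ for the action of a word, and $\lambda(M,\mu)$ for the value of $\Lambda(\cdot,\mu)$ on the potential $\|M_\iii\|$. The \emph{composition factors} of $M$ are the diagonal blocks of a block triangularisation with irreducible diagonal blocks. A module is \emph{null} if all $N$ endomorphisms vanish. Let $\rho$ denote spectral radius. The following is a special case of a theorem of Morris \cite{Mo12} (Theorem~1.5 in the arXiv version), which requires no invertibility.

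\begin{proposition}[Morris]\label{pr:morris}
If $M$ is a module and $\mu$ is ergodic, then $\limsup_{n\to\infty}\frac1n\log\rho(M_{x|_n})=\lambda(M,\mu)$ for $\mu$-almost every $x$.
\end{proposition}

In particular $\lambda(M,\mu)$ is the maximum of $\lambda(L,\mu)$ over the composition factors $L$ of $M$.

We now describe the potentials to be studied. For $i=1,\ldots,m$ let $V_i$ be an inner product space of dimension $d_i$, these spaces being all real or all complex. Let $A^{(i)}_1,\ldots,A^{(i)}_N\in\End(V_i)$ be arbitrary. Let $1\leq k_i\leq d_i$ and $s_{i,1}\geq\cdots\geq s_{i,k_i}>0$, and put $s_{i,k_i+1}\coloneqq0$ and $\beta_{i,j}\coloneqq s_{i,j}-s_{i,j+1}$. Define
\[\mathcal I\coloneqq\{(i,j)\colon1\leq i\leq m,\ 1\leq j\leq k_i\},\qquad\mathcal J\coloneqq\{(i,j)\in\mathcal I\colon\beta_{i,j}>0\}.\]
Since $\|A^{\wedge j}\|=\alpha_1(A)\cdots\alpha_j(A)$, the potential
\begin{equation}\label{eq:Phi}
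\Phi(\iii)\coloneqq\prod_{(i,j)\in\mathcal I}\alpha_j\big(A^{(i)}_\iii\big)^{s_{i,j}}=\prod_{(i,j)\in\mathcal J}\big\|(A^{(i)}_\iii)^{\wedge j}\big\|^{\beta_{i,j}}
\end{equation}
is submultiplicative. Let $p_i$ be the number of distinct rearrangements of $(s_{i,1},\ldots,s_{i,k_i})$, and define
\[p\coloneqq\prod_{i=1}^mp_i,\qquad W\coloneqq\bigotimes_{i=1}^m\WEDGE^{k_i}V_i.\]
We call a composition factor $L$ of the module $W$ \emph{dominant} for an ergodic measure $\mu$ if $\lambda(L,\mu)=\lambda(W,\mu)>-\infty$. The general form of our main result is as follows.

\begin{theorem}\label{th:general}
Let $\Phi$ be as in \eqref{eq:Phi} with $P(\Phi)>-\infty$. Every ergodic equilibrium state of $\Phi$ has a dominant composition factor, and each composition factor of $W$ is dominant for at most $p$ ergodic equilibrium states. Hence, if $W$ has $\ell$ non-null composition factors, the number of ergodic equilibrium states is at most
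\[p\,\ell\leq\prod_{i=1}^mp_i\binom{d_i}{k_i}.\]
Each ergodic equilibrium state $\mu$ satisfies a Gibbs inequality with respect to a submultiplicative and quasimultiplicative potential. If $L$ is dominant for $\mu$, then $\mu([\iii])>0$ if and only if $L_\iii\neq0$.
\end{theorem}

We show in \S\ref{se:sharp} that the bound $\prod_ip_i\binom{d_i}{k_i}$ is attained for all choices of the dimensions and exponents. When every $k_i$ equals $1$ it becomes $\prod_id_i$, which extends the bound of \cite[Theorem~3]{BoMo18} to singular matrices.

\begin{proof}[Proof of Theorem~\ref{th:main} assuming Theorem~\ref{th:general}]
Take $m=1$, $k_1=k=\lceil s\rceil$ and the exponents $(1,\ldots,1,s-k+1)$. Then $W=\WEDGE^k\R^d$, and $p=1$ if $s\in\Z$ while $p=k$ otherwise.
\end{proof}

Most of the article is devoted to the following construction.

\begin{theorem}\label{th:pot}
Let $\Phi$ be as in \eqref{eq:Phi} and let $L$ be a non-null composition factor of $W$. There exist submultiplicative and quasimultiplicative potentials $\Psi^1,\ldots,\Psi^p$ such that:
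\begin{enumerate}
\item\label{it:upper} $\Psi^q\lesssim\Phi$ for every $q$;
\item\label{it:pos} if $L_\iii\neq0$ then $\Psi^q(\iii)>0$ for every $q$;
\item\label{it:lower} if $\mu$ is ergodic and $L$ is dominant for $\mu$, then $\max_q\Lambda(\Psi^q,\mu)=\Lambda(\Phi,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:general} assuming Theorem~\ref{th:pot}]
Let $\mu$ be an ergodic equilibrium state. Then $\Lambda(\Phi,\mu)>-\infty$. Since every $\beta_{i,k_i}$ is positive, it follows that $\lambda(W,\mu)=\sum_i\lambda(\WEDGE^{k_i}V_i,\mu)>-\infty$. Hence $\mu$ has a dominant factor, and any such factor $L$ is non-null. By (\ref{it:lower}) and (\ref{it:upper}), one of the potentials $\Psi^q$ associated with $L$ satisfies
\[P(\Phi)=h(\mu)+\Lambda(\Psi^q,\mu)\leq P(\Psi^q)\leq P(\Phi).\]
By (\ref{it:pos}) this potential is not identically zero. So $\mu$ is its unique equilibrium state and satisfies the Gibbs inequality of Proposition~\ref{pr:feng}. This proves the bounds, and shows that $\mu([\iii])>0$ whenever $L_\iii\neq0$. Conversely, if $\mu([\iii])>0$ and $L_\iii=0$ then $\lambda(L,\mu)=-\infty$, contrary to dominance.
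\end{proof}

For products of norms of irreducible invertible tuples, \cite[Theorem~4]{BoMo18} gives the finer bound $(\max_it_i)^{-1}\prod_it_i$, with $t_i$ as below. Our last theorem determines the optimal bound in this setting and answers \cite[Question~1]{BoMo18}.

\begin{theorem}\label{th:lcm}
For $i=1,\ldots,m$ let $V_i$ be real, let $(A^{(i)}_1,\ldots,A^{(i)}_N)\in GL(V_i)^N$ be irreducible, and let $\beta_i>0$. Let $r_i$ be the least dimension of a nonzero subspace of $V_i$ with finite orbit, and put $t_i\coloneqq d_i/r_i$, which is an integer. Then $\Phi(\iii)=\prod_i\|A^{(i)}_\iii\|^{\beta_i}$ has at most
\[\frac{t_1\cdots t_m}{\lcm(t_1,\ldots,t_m)}\]
ergodic equilibrium states. For all positive integers $t_1,\ldots,t_m$ this bound is attained.
\end{theorem}

Section~\ref{se:review} collects algebraic preliminaries. The potentials of Theorem~\ref{th:pot} are constructed in \S\ref{se:quasi} and compared with $\Phi$ in \S\ref{se:compare}. Theorem~\ref{th:rigid} is proved in \S\ref{se:rigid}. Section~\ref{se:sharp} contains the examples and the proof of Theorem~\ref{th:lcm}, and \S\ref{se:sft} treats subshifts of finite type.

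\section{Review of relevant facts from algebraic geometry}\label{se:review}

All vector spaces in this section are complex and finite-dimensional. General references are \cite{OnVi90} and, for the Cartan decomposition, \cite{Kn02}.

\subsection{Zariski-irreducible sets}

A nonempty subset $D$ of a vector space, not necessarily closed, is \emph{Zariski-irreducible} if its Zariski closure is an irreducible variety. Equivalently, given finitely many polynomials none of which vanishes identically on $D$, there is a point of $D$ at which none of them vanishes. Every nonempty set is a finite union of Zariski-irreducible sets. Cartesian products and polynomial images of Zariski-irreducible sets are Zariski-irreducible. A nonempty relatively Zariski-open subset of a Zariski-irreducible set is Zariski-irreducible and Zariski dense in it.

\subsection{Algebraic groups}\label{ss:groups}

The Zariski closure in $GL(E)$ of a subsemigroup $\Gamma$ is an algebraic group $G$. Its identity component $G^\circ$ is a normal subgroup of finite index, and the cosets of $G^\circ$ are Zariski-irreducible, open and closed. Thus $\Gamma$ meets every coset, $\Gamma\cap G^\circ$ is Zariski dense in $G^\circ$, and every Zariski-irreducible subset of $G$ lies in one coset.

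For any endomorphism $X$ there is $n_0\geq1$ such that $\{X^{n_0n}\colon n\geq1\}$ is Zariski-irreducible. Indeed, suppose first that $X$ is invertible and let $G$ be the closure of its powers. If $n_0$ is a multiple of $[G:G^\circ]$, the closure of the given set is a subgroup of finite index in $G^\circ$ and so equals $G^\circ$. In general, split $X$ into invertible and nilpotent parts and take $n_0$ large enough to annihilate the latter.

A connected algebraic group $\bar G$ with a faithful completely reducible representation is reductive. It has a Cartan decomposition $\bar G=K\exp(\mathfrak a^+)K$, where $K$ is a maximal compact subgroup and $\mathfrak a^+$ is a closed Weyl chamber. Give a rational representation a $K$-invariant inner product. If $g\in K\exp(y)K$ with $y\in\mathfrak a^+$, the singular values of $g$ in this representation are the numbers $e^{\chi(y)}$, where $\chi$ runs over the weights with multiplicity. If the representation is irreducible with highest weight $\omega$, the norm of $g$ is $e^{\omega(y)}$.

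\subsection{Two elementary inequalities}

The first lemma abstracts the compactness argument of \cite[Lemmas~4.3 and~4.4]{BoMo18}.

\begin{lemma}\label{le:test}
Let $D$ be Zariski-irreducible. Let $\mathcal P_1,\ldots,\mathcal P_t$ be finite-dimensional normed spaces, each consisting of polynomial maps from $D$ into a normed vector space. There exist a finite set $F\subseteq D$ and $\delta>0$ with the following property: for every $(f_1,\ldots,f_t)\in\prod_q\mathcal P_q$ there is $z\in F$ such that $\|f_q(z)\|\geq\delta\|f_q\|$ for all $q$.
\end{lemma}

\begin{proof}
We may discard any $\mathcal P_q$ which is zero, and by homogeneity it suffices to treat tuples with $\|f_q\|=1$ for all $q$. For each such tuple there is $z\in D$ at which no $f_q$ vanishes. The values $\|f_q(z)\|$ remain bounded below on a neighbourhood of the tuple. Finitely many of these neighbourhoods cover the product of the unit spheres.
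\end{proof}

\begin{lemma}\label{le:bilinear}
Let $B\colon\mathcal Y\times\mathcal Z\to\mathcal X$ be a bilinear map into a normed space, and let $D\subseteq\mathcal Y$ and $D'\subseteq\mathcal Z$ be nonempty. There exist finite sets $F\subseteq D$ and $F'\subseteq D'$ such that for $y\in D$ and $z\in D'$
\[\|B(y,z)\|\lesssim\max_{z'\in F'}\|B(y,z')\|\cdot\max_{y'\in F}\|B(y',z)\|.\]
\end{lemma}

\begin{proof}
We may assume that $D$ spans $\mathcal Y$ and $D'$ spans $\mathcal Z$. Choose finite spanning subsets $F$ and $F'$. The two maxima are seminorms in $y$ and $z$ whose kernels are the left and right kernels of $B$. They therefore define norms on the quotients by these kernels. The map $B$ descends to the quotients, where it is bounded because they are finite-dimensional.
\end{proof}

\section{A quasimultiplicativity result}\label{se:quasi}

It suffices to prove Theorem~\ref{th:pot} for complex spaces. Indeed, complexification does not change $\Phi$ or $\|W_\iii\|$. If $L$ is a real composition factor of $W$, an irreducible submodule $L'$ of $L\otimes\C$ is a composition factor of $W\otimes\C$. As a real module $L'$ is a nonzero submodule of $L\oplus L$, so it is isomorphic to $L$ or to $L\oplus L$. Hence $\|L'_\iii\|\asymp\|L_\iii\|$, and the potentials for $L'$ serve for $L$.

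In this section and the next we therefore work over $\C$, and we fix a non-null composition factor $L=W^+/W^-$ of $W$. Put $V\coloneqq\bigoplus_iV_i$ and $A_a\coloneqq\bigoplus_iA^{(i)}_a$, and let $S\coloneqq\{A_\iii\colon\iii\in\Sigma_N^*\}$. The $i^{\mathrm{th}}$ block of a block diagonal map $X$ is denoted by $X^{(i)}$. Each $X\in S$ induces a map $L(X)$ on $L$, and by Burnside's theorem these maps span $\End(L)$. Define $\phi\colon S\to[0,\infty)$ by $\phi(A_\iii)\coloneqq\Phi(\iii)$.

Among the $X\in S$ with $L(X)\neq0$ choose one, $U_0$, of least rank $r$. There is $B\in S$ such that $L(U_0B)$ has nonzero trace, and we put $U\coloneqq U_0B$. Then $L(U^2)\neq0$, so both $U$ and $U^2$ have rank $r$. Let $E\coloneqq UV=\bigoplus_iE_i$, where $E_i\subseteq V_i$. For block diagonal $X\in\End(V)$ define
\[\theta(X)\coloneqq(UX)|_E\in\prod_i\End(E_i).\]
The map $\theta$ is linear and satisfies
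\begin{equation}\label{eq:theta}
\theta(X)\theta(Y)=\theta(XUY).
\end{equation}
The minimality of $r$ gives
\begin{equation}\label{eq:inv}
X\in S\text{ and }L(UXU)\neq0\quad\Longrightarrow\quad\theta(X)\in GL(E).
\end{equation}
The set $\Gamma\coloneqq\theta(S)\cap GL(E)$ is a semigroup containing $\theta(U)$. Let $G$ be its Zariski closure in $GL(E)$.

The image of the action of $U$ on $W$ is $W_E\coloneqq\bigotimes_i\WEDGE^{k_i}E_i$. It is nonzero, so $\dim E_i\geq k_i$. For $X\in S$ the action of $UX$ on $W$ restricts on $W_E$ to the natural action of $\theta(X)$. Hence the subspaces $W^\pm\cap W_E$ are invariant under $\Gamma$, and therefore under $G$. Their quotient
\[L_E\coloneqq(W^+\cap W_E)/(W^-\cap W_E)\]
is a representation of $G$. We regard it as a subspace of $L$, on which $\theta(X)\in\Gamma$ acts as $L(UX)$. It contains $L(U)L\neq0$. Since $\theta(U)$ acts invertibly on it, we also have $L_E=L(U^2)L_E\subseteq L(U)L$. Thus $L_E=L(U)L$. Fix an irreducible $G^\circ$-subrepresentation $R\subseteq L_E$, and write $R(g)$ for the action of $g\in G^\circ$ on it.

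\begin{lemma}\label{le:sandwich}
There is a finite set $F_0\subseteq S$ such that for every $X\in S$ with $L(X)\neq0$ there are $Y,Z\in F_0$ satisfying
\[\theta(YXZ)\in G^\circ\qquad\text{and}\qquad\|R(\theta(YXZ))\|\gtrsim\|L(X)\|.\]
\end{lemma}

\begin{proof}
Fix a nonzero $v\in R$. Since $L(S)$ spans $\End(L)$, for every nonzero $T\in\End(L)$ there are $Y,Z\in S$ with $L(UY)TL(Z)v\neq0$. By compactness of the unit sphere of $\End(L)$ there is a finite set $F_1\subseteq S$ such that for every $X\in S$ some $Y,Z\in F_1$ satisfy
\[\|L(UYXZ)v\|\gtrsim\|L(X)\|.\]
Suppose that $L(X)\neq0$. As $v\in L(U)L$, we obtain $L(UYXZU)\neq0$, so $g\coloneqq\theta(YXZ)\in\Gamma$ by \eqref{eq:inv}. Moreover $\|gv\|\gtrsim\|L(X)\|$.

Fix a finite set $F_2\subseteq S$ such that $\theta(F_2)$ is contained in $\Gamma$ and meets every coset of $G^\circ$. For some $H\in F_2$ the element $\theta(H)g=\theta(HUYXZ)$ lies in $G^\circ$, and $\|\theta(H)gv\|\gtrsim\|gv\|$. We may therefore take $F_0\coloneqq F_1\cup F_2UF_1$.
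\end{proof}

\begin{lemma}\label{le:component}
Let $D\subseteq S$ be Zariski-irreducible and suppose that $\theta(D)$ meets $G^\circ$. Then $\theta(D)\cap GL(E)\subseteq G^\circ$, and $\theta(D)$ lies in the linear span of $G^\circ$.
\end{lemma}

\begin{proof}
The set $\theta(D)\cap GL(E)$ is a nonempty relatively open subset of the Zariski-irreducible set $\theta(D)$. It is therefore Zariski-irreducible and dense in $\theta(D)$. It lies in $G$ and meets $G^\circ$, so it lies in $G^\circ$. The last assertion follows because linear subspaces are Zariski closed.
\end{proof}

\begin{theorem}\label{th:quasi}
For each $q=(i,j)\in\mathcal J$ let $R_q$ be a composition factor of the representation $\WEDGE^jE_i$ of $G^\circ$. For $X\in S$ define
\[f(X)\coloneqq\begin{cases}\prod_{q\in\mathcal J}\|R_q(\theta(X))\|^{\beta_q}&\text{if }\theta(X)\in G^\circ,\\0&\text{otherwise.}\end{cases}\]
There exist a finite set $F$ with $F_0\subseteq F\subseteq S$ and a constant $C\geq1$ such that
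\[\psi(X)\coloneqq C\max_{Y,Z\in F}f(YXZ)\]
is submultiplicative and quasimultiplicative on $S$. Moreover $\psi\lesssim\phi$.
\end{theorem}

\begin{proof}
Each $R_q$ is a quotient of two nested subspaces of $\WEDGE^jE_i$. Identify it with the orthogonal complement of the smaller subspace in the larger. For any $X\in S$ let $\xi_q(X)$ be the compression of $(\theta(X)^{(i)})^{\wedge j}$ to this complement. Then $\xi_q(X)$ is a linear function of $(X^{(i)})^{\wedge j}$, and it equals $R_q(\theta(X))$ when $\theta(X)\in G^\circ$. In particular $f\lesssim\phi$. Since $\phi$ is submultiplicative, $\psi\lesssim\phi$ for any choice of $F$ and $C$.

\emph{Choice of $F$.} Write $S=S_1\cup\cdots\cup S_n$ with each $S_u$ Zariski-irreducible. For fixed $q,u,v$, the maps
\[S_u\times S_v\ni(Y,Z)\longmapsto\xi_q(YXZ),\qquad X\in S,\]
are polynomial of bounded degree, so they span a finite-dimensional space. Fix a norm on this space, and let $|X|_{q,u,v}$ be the norm of the map defined by $X$. Evaluation at a point is a bounded linear map, so for each fixed $(Y,Z)\in S_u\times S_v$ we have
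\begin{equation}\label{eq:eval}
\|\xi_q(YXZ)\|\lesssim|X|_{q,u,v}.
\end{equation}
Apply Lemma~\ref{le:test} on each $S_u\times S_v$ to these spaces together with the space spanned by the functions $(Y,Z)\mapsto\det\theta(YXZ)$. Let $F$ consist of $F_0$ and both coordinates of all the resulting points, and put $\psi_0(X)\coloneqq\max_{Y,Z\in F}f(YXZ)$.

Call $(u,X,v)$ \emph{admissible} if $\theta(S_uXS_v)$ meets $G^\circ$. In that case $\det\theta(YXZ)$ does not vanish identically on $S_u\times S_v$. Hence there are $Y\in F\cap S_u$ and $Z\in F\cap S_v$ such that $\theta(YXZ)$ is invertible and $\|\xi_q(YXZ)\|\gtrsim|X|_{q,u,v}$ for all $q$. Lemma~\ref{le:component} with $D=S_uXS_v$ shows that $\theta(YXZ)\in G^\circ$. Therefore
\begin{equation}\label{eq:adm}
\prod_{q\in\mathcal J}|X|_{q,u,v}^{\beta_q}\lesssim\psi_0(X)\qquad\text{whenever $(u,X,v)$ is admissible.}
\end{equation}

\emph{Submultiplicativity.} Let $X_1,X_2\in S$ and suppose that $\psi_0(X_1X_2)=f(YX_1X_2Z)>0$ with $Y,Z\in F$. Choose indices such that
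\[Y\in S_u,\qquad Z\in S_v,\qquad YX_1\in S_{u'},\qquad X_2Z\in S_{v'}.\]
Since $\theta(YX_1X_2Z)\in G^\circ$, both $(u,X_1,v')$ and $(u',X_2,v)$ are admissible. For $q=(i,j)$ the quantity $\xi_q(Y'Z')$ is a bilinear function of $(Y'^{(i)})^{\wedge j}$ and $(Z'^{(i)})^{\wedge j}$. Lemma~\ref{le:bilinear} therefore provides finite sets $F'\subseteq S_{u'}$ and $F''\subseteq S_{v'}$, depending only on $q,u',v'$, such that
\begin{align*}
\|\xi_q(YX_1\cdot X_2Z)\|&\lesssim\max_{Z'\in F''}\|\xi_q(YX_1Z')\|\cdot\max_{Y'\in F'}\|\xi_q(Y'X_2Z)\|\\
&\lesssim|X_1|_{q,u,v'}\,|X_2|_{q,u',v}.
\end{align*}
The second step uses \eqref{eq:eval} at finitely many points, so the constants do not depend on $X_1$ or $X_2$. Raise this inequality to the power $\beta_q$, multiply over $q$, and apply \eqref{eq:adm}. We obtain $\psi_0(X_1X_2)\leq C\psi_0(X_1)\psi_0(X_2)$ for some $C\geq1$. Thus $\psi=C\psi_0$ is submultiplicative.

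\emph{Quasimultiplicativity.} The set $D\coloneqq\Gamma\cap G^\circ$ is Zariski-irreducible and dense in $G^\circ$, so $R_q(D)$ spans $\End(R_q)$. For nonzero $T_1,T_2\in\End(R_q)$ the polynomial map $g\mapsto T_1R_q(g)T_2$ is therefore nonzero on $D$. These maps span a finite-dimensional space. By bilinearity and compactness, in any fixed norm on that space the map has norm $\gtrsim\|T_1\|\|T_2\|$. Lemma~\ref{le:test} now gives a finite set $F_3\subseteq S$ with $\theta(F_3)\subseteq G^\circ$ such that for any $g_1,g_2\in G^\circ$ some $H\in F_3$ satisfies
\[\|R_q(g_1\theta(H)g_2)\|\gtrsim\|R_q(g_1)\|\,\|R_q(g_2)\|\qquad\text{for all }q\in\mathcal J.\]
Suppose that $\psi_0(X_t)=f(Y_tX_tZ_t)>0$ with $Y_t,Z_t\in F$ for $t=1,2$. Apply the last inequality to $g_t=\theta(Y_tX_tZ_t)$. By \eqref{eq:theta},
\[\psi_0(X_1\cdot Z_1UHUY_2\cdot X_2)\geq f(Y_1X_1Z_1UHUY_2X_2Z_2)\gtrsim\psi_0(X_1)\psi_0(X_2).\]
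The connecting element lies in the finite set $FUF_3UF$, as required.
\end{proof}

\section{Comparison of potentials: proof of Theorem~\ref{th:pot}}\label{se:compare}

We keep the notation of \S\ref{se:quasi}. Fix a composition series of each $E_i$ under $G^\circ$, and let $\bar E_i$ be the direct sum of its successive quotients. Let $\mathcal T$ be the linear span of $G^\circ$. Each $T\in\mathcal T$ preserves these series and so induces a map $\bar T$ on $\bigoplus_i\bar E_i$. The assignment $T\mapsto\bar T$ is linear. Since the ranks of the diagonal blocks of a block triangular matrix sum to at most its rank,
\begin{equation}\label{eq:rank}
\rank\bar T^{(i)}\leq\rank T^{(i)}\qquad\text{for all }T\in\mathcal T.
\end{equation}
The image $\bar G$ of $G^\circ$ is connected and acts faithfully and completely reducibly, so it is reductive. Fix a Cartan decomposition as in \S\ref{ss:groups} and give each $\bar E_i$ a $K$-invariant inner product.

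\begin{lemma}\label{le:weights}
For each $i$ and each nonempty $I\subseteq\{1,\ldots,k_i\}$ there is a composition factor $R_{i,I}$ of the representation $\WEDGE^{\#I}E_i$ of $G^\circ$ such that the following holds. For every $g\in G^\circ$ the singular values of each $\bar g^{(i)}$ can be listed, not necessarily in decreasing order, as $\tau_{i,1},\ldots,\tau_{i,\dim E_i}$ in such a way that
\[\|R(g)\|\lesssim\prod_{(i,j)\in\mathcal I}\tau_{i,j}\qquad\text{and}\qquad\|R_{i,I}(g)\|\gtrsim\prod_{j\in I}\tau_{i,j}\quad\text{for all }i,I.\]
\end{lemma}

\begin{proof}
The composition series of $E_i$ induces an invariant filtration of $\WEDGE^jE_i$ whose associated graded representation is $\WEDGE^j\bar E_i$. These two representations therefore have the same composition factors. The same is true of $W_E$ and $\bigotimes_i\WEDGE^{k_i}\bar E_i$. In particular all of these factors, including $R$, are irreducible rational representations of $\bar G$. We may give them $K$-invariant inner products, since this changes operator norms by bounded factors.

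The highest weight $\omega$ of $R$ is a weight of $\bigotimes_i\WEDGE^{k_i}\bar E_i$. We can thus enumerate the weights of $\bar E_i$, with multiplicity, as $\chi_{i,1},\ldots,\chi_{i,\dim E_i}$ so that $\omega=\sum_{(i,j)\in\mathcal I}\chi_{i,j}$. For each $I$ the sum $\sum_{j\in I}\chi_{i,j}$ is a weight of $\WEDGE^{\#I}\bar E_i$. Let $R_{i,I}$ be a composition factor in which this weight occurs. If $\bar g\in K\exp(y)K$ with $y\in\mathfrak a^+$, put $\tau_{i,j}\coloneqq e^{\chi_{i,j}(y)}$. Then $\|R(g)\|=e^{\omega(y)}=\prod_{(i,j)\in\mathcal I}\tau_{i,j}$, and $\prod_{j\in I}\tau_{i,j}$ is a singular value of $R_{i,I}(g)$.
\end{proof}

Let $\pi=(\pi_1,\ldots,\pi_m)$, where $\pi_i$ is a permutation of $\{1,\ldots,k_i\}$. Apply Theorem~\ref{th:quasi} with
\[R_{(i,j)}\coloneqq R_{i,\{\pi_i(1),\ldots,\pi_i(j)\}},\qquad(i,j)\in\mathcal J,\]
and call the resulting functions $f_\pi$ and $\psi_\pi$. These data depend only on the sets $\{\pi_i(1),\ldots,\pi_i(j)\}$ for which $s_{i,j}>s_{i,j+1}$. For each $i$ there are exactly $p_i$ such chains of sets, so we obtain at most $p$ functions $\psi_\pi$. Let $\Psi^1,\ldots,\Psi^p$ be the corresponding potentials $\iii\mapsto\psi_\pi(A_\iii)$, repeated if necessary.

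By Theorem~\ref{th:quasi} these potentials are submultiplicative and quasimultiplicative and satisfy Theorem~\ref{th:pot}(\ref{it:upper}). Property (\ref{it:pos}) follows from Lemma~\ref{le:sandwich}, because $f_\pi(X)>0$ whenever $\theta(X)\in G^\circ$. It remains to prove (\ref{it:lower}). Fix a real number $b$ larger than every $s_{i,j}$.

\begin{lemma}\label{le:sv}
If $X\in S$ and $Y,Z\in F_0$ satisfy $g\coloneqq\theta(YXZ)\in G^\circ$, then
\[\|R(g)\|^b\lesssim\max_\pi\psi_\pi(X)\prod_{(i,j)\in\mathcal I}\alpha_j\big(\bar g^{(i)}\big)^{b-s_{i,j}}.\]
\end{lemma}

\begin{proof}
Let $\tau_{i,j}$ be as in Lemma~\ref{le:weights}. Choose $\pi$ so that $\tau_{i,\pi_i(1)}\geq\cdots\geq\tau_{i,\pi_i(k_i)}$ for every $i$. Then
\[\psi_\pi(X)\geq f_\pi(YXZ)\gtrsim\prod_{(i,j)\in\mathcal J}\big(\tau_{i,\pi_i(1)}\cdots\tau_{i,\pi_i(j)}\big)^{\beta_{i,j}}=\prod_{(i,j)\in\mathcal I}\tau_{i,\pi_i(j)}^{s_{i,j}}.\]
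Also $\tau_{i,\pi_i(j)}\leq\alpha_j(\bar g^{(i)})$, since $\tau_{i,\pi_i(j)}$ is the $j^{\mathrm{th}}$ largest member of a sublist of the singular values. Combine these inequalities with $\|R(g)\|^b\lesssim\prod_{(i,j)\in\mathcal I}\tau_{i,\pi_i(j)}^b$.
\end{proof}

Passing to the diagonal blocks of a matrix can increase an individual singular value, so we cannot simply replace $\bar g^{(i)}$ by $X^{(i)}$ in Lemma~\ref{le:sv}. The next lemma achieves this replacement for eigenvalues. We write $\rho_j(T)$ for the $j^{\mathrm{th}}$ largest modulus of an eigenvalue of $T$, counted with algebraic multiplicity.

\begin{lemma}\label{le:eigen}
If $X\in S$ and $\rho(L(X))>0$, then
\[\rho(L(X))^b\leq\max_\pi\psi_\pi(X)\prod_{(i,j)\in\mathcal I}\rho_j\big(X^{(i)}\big)^{b-s_{i,j}}.\]
\end{lemma}

\begin{proof}
Choose $n_0$ so that, with $X_0\coloneqq X^{n_0}$, the set $D\coloneqq\{X_0^n\colon n\geq1\}$ is Zariski-irreducible. We have $L(X_0^n)\neq0$ for every $n$. By Lemma~\ref{le:sandwich} and the pigeonhole principle there are $Y,Z\in F_0$ and an infinite set $\mathcal N\subseteq\mathbb N$ such that
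\[g_n\coloneqq\theta(YX_0^nZ)\in G^\circ\quad\text{and}\quad\|R(g_n)\|\gtrsim\|L(X_0^n)\|\qquad\text{for all }n\in\mathcal N.\]
By Lemma~\ref{le:component} applied to $YDZ$, the linear map $\Theta(T)\coloneqq\theta(YTZ)$ sends $D$ into $\mathcal T$. It therefore sends the span of $D$ into $\mathcal T$.

For $(i,j)\in\mathcal I$ let $\Pi_{i,j}$ be the spectral projection of $X_0$ onto the sum of its generalised eigenspaces for eigenvalues of modulus greater than $\rho_j(X_0^{(i)})$. This projection is a polynomial in $X_0$, so $X_0^n\Pi_{i,j}$ and $X_0^n(1-\Pi_{i,j})$ belong to the span of $D$. Thus both terms in the decomposition
\[g_n=\Theta(X_0^n\Pi_{i,j})+\Theta(X_0^n(1-\Pi_{i,j}))\]
lie in $\mathcal T$. The $i^{\mathrm{th}}$ block of $\Pi_{i,j}$ has rank less than $j$. By \eqref{eq:rank}, so does the map which the first term induces on $\bar E_i$. Since $\alpha_j$ is the distance to the set of maps of rank less than $j$, we conclude that
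\[\alpha_j\big(\bar g_n^{(i)}\big)\lesssim\|X_0^n(1-\Pi_{i,j})\|.\]
Lemma~\ref{le:sv} and the submultiplicativity of $\psi_\pi$ now give, for $n\in\mathcal N$,
\[\|L(X)^{n_0n}\|^b\lesssim\max_\pi\psi_\pi(X)^{n_0n}\prod_{(i,j)\in\mathcal I}\|X_0^n(1-\Pi_{i,j})\|^{b-s_{i,j}},\]
with a constant independent of $n$. The spectral radius of $X_0(1-\Pi_{i,j})$ is $\rho_j(X^{(i)})^{n_0}$. Take roots of order $n_0n$ and let $n\to\infty$ in $\mathcal N$. The result follows from Gelfand's formula.
\end{proof}

We can now prove Theorem~\ref{th:pot}(\ref{it:lower}). Let $\mu$ be ergodic and let $L$ be dominant for $\mu$. Each $\lambda(\WEDGE^{k_i}V_i,\mu)$ is finite, because their sum is $\lambda(W,\mu)$. The inequality $\|A^{\wedge k}\|\leq\|A^{\wedge j}\|\|A\|^{k-j}$ for $j\leq k$ shows that $\lambda(\WEDGE^jV_i,\mu)$ is finite for every $(i,j)\in\mathcal I$. Define real numbers $\gamma_{i,j}$ by $\gamma_{i,1}+\cdots+\gamma_{i,j}=\lambda(\WEDGE^jV_i,\mu)$. Then
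\[\lambda(L,\mu)=\sum_{(i,j)\in\mathcal I}\gamma_{i,j},\qquad\Lambda(\Phi,\mu)=\sum_{(i,j)\in\mathcal I}s_{i,j}\gamma_{i,j}.\]
Apply Proposition~\ref{pr:morris} to the module
\[M\coloneqq L\otimes\bigotimes_{(i,j)\in\mathcal I}\WEDGE^jV_i.\]
For almost every $x$ there is a sequence of integers $n$ along which $\frac1n\log\rho(M_{x|_n})\to\lambda(M,\mu)$. Norms and spectral radii are both multiplicative under tensor products. For each tensor factor $M'$ we have $\limsup\frac1n\log\rho(M'_{x|_n})\leq\lambda(M',\mu)$ almost everywhere, and the numbers $\lambda(M',\mu)$ are finite with sum $\lambda(M,\mu)$. Hence along the same sequence $\frac1n\log\rho(M'_{x|_n})\to\lambda(M',\mu)$ for every factor $M'$. Since $\rho(A^{\wedge j})=\rho_1(A)\cdots\rho_j(A)$, this yields
\[\frac1n\log\rho(L_{x|_n})\to\sum_{(i,j)\in\mathcal I}\gamma_{i,j},\qquad\frac1n\log\rho_j\big(A^{(i)}_{x|_n}\big)\to\gamma_{i,j}.\]
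We may also assume that $\frac1n\log\Psi^q(x|_n)\to\Lambda(\Psi^q,\mu)$ for every $q$. Applying Lemma~\ref{le:eigen} to $X=A_{x|_n}$ and passing to the limit, we find
\[b\sum_{(i,j)\in\mathcal I}\gamma_{i,j}\leq\max_q\Lambda(\Psi^q,\mu)+\sum_{(i,j)\in\mathcal I}(b-s_{i,j})\gamma_{i,j}.\]
This says that $\Lambda(\Phi,\mu)\leq\max_q\Lambda(\Psi^q,\mu)$. The opposite inequality follows from (\ref{it:upper}). This completes the proof of Theorem~\ref{th:pot}, and with it those of Theorems~\ref{th:general} and~\ref{th:main}.\qed

\section{The extremal case: proof of Theorem~\ref{th:rigid}}\label{se:rigid}

We may assume that $d\geq2$. Put $k=\lceil s\rceil$ and suppose first that $k<d$. By Theorem~\ref{th:general} the module $\WEDGE^k\R^d$ must have $\binom dk$ composition factors, so they are all one-dimensional. Associate to each factor $L$ the vector $(\log|L_a|)_{a=1}^N$. Two factors with the same vector would be dominant for the same measures, and there would then be at most $p\big(\binom dk-1\big)$ ergodic equilibrium states. The vectors are therefore distinct. Some vector of positive integers has distinct inner products with all of them, so there is a word $\iii$ for which the $\binom dk$ numbers $|L_\iii|$ are distinct.

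Put $(A_1,\ldots,A_N)$ in block triangular form with irreducible diagonal blocks, and let $(\bar A_1,\ldots,\bar A_N)$ be the block diagonal part. It suffices to show that the $\bar A_a$ are simultaneously diagonalisable, since the irreducible blocks are then one-dimensional. The $k^{\mathrm{th}}$ exterior powers of the two tuples have the same composition factors. In particular the eigenvalues of $\bar A_\iii^{\wedge k}$ have distinct moduli. Since $1\leq k<d$, the eigenvalues of $\bar A_\iii$ also have distinct moduli, so $\bar A_\iii$ has a real eigenbasis $e_1,\ldots,e_d$.

By Chevalley's theorem \cite{Ch55}, tensor products of finite-dimensional completely reducible representations of a group in characteristic zero are completely reducible. Hence $\WEDGE^k\R^d$ is a direct sum of lines invariant under every $\bar A_a^{\wedge k}$. These lines are eigenlines of $\bar A_\iii^{\wedge k}$, so they are exactly the lines spanned by the vectors $e_{j_1}\wedge\cdots\wedge e_{j_k}$. Thus every subspace spanned by $k$ of the basis vectors is invariant under every $\bar A_a$. Each line $\R e_j$ is an intersection of such subspaces, and so is invariant too.

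If $k=d$ then $d-1<s<d$. For invertible $A$ we have
\[\varphi^s(A)=|\det A|\,\|A^{-1}\|^{d-s}=\varphi^{d-s}(A'),\qquad A'\coloneqq|\det A|^{1/(d-s)}(A^{-1})^\top,\]
and $A\mapsto A'$ is a homomorphism. So $(A_1',\ldots,A_N')$ has $d$ ergodic equilibrium states for the parameter $d-s\in(0,1)$. By the first case it is simultaneously triangularisable, and hence so is $(A_1,\ldots,A_N)$.\qed

\section{Sharpness of the bounds}\label{se:sharp}

\subsection{Diagonal examples}

The following construction adapts that of K\"aenm\"aki and Morris \cite{KaMo18}. Take the alphabet $\prod_i\{1,\ldots,d_i\}$. For a letter $a=(a_i)$ let $A^{(i)}_a$ be the diagonal matrix with $2$ in position $a_i$ and $1$ elsewhere on the diagonal. Extend $(s_{i,1},\ldots,s_{i,k_i})$ by zeros to a vector of length $d_i$. Let $u=(u_1,\ldots,u_m)$ range over the tuples in which $u_i$ is a rearrangement of this vector. There are $\prod_ip_i\binom{d_i}{k_i}$ such tuples.

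Let $\Phi_u$ be the multiplicative potential with $\Phi_u(a)=\prod_i2^{u_i(a_i)}$. By the rearrangement inequality $\Phi=\max_u\Phi_u$. The sum $z\coloneqq\sum_a\Phi_u(a)$ does not depend on $u$, so $P(\Phi)=P(\Phi_u)=\log z$ for all $u$. The Bernoulli measure with weights $\Phi_u(a)/z$ is an equilibrium state of $\Phi_u$, and therefore of $\Phi$. These measures are distinct, so the bounds in Theorems~\ref{th:main} and~\ref{th:general} are attained.

When $s>1$, adjoining rank one matrices to a tuple does not change the equilibrium states of $\varphi^s$. Adjoining all $d^2$ matrix units to the example above produces an irreducible extremal tuple. Invertibility therefore cannot be omitted from Theorem~\ref{th:rigid}.

\subsection{Irreducible tuples: proof of Theorem~\ref{th:lcm}}

Here let $G$ be the real Zariski closure of the semigroup generated by the maps $\bigoplus_iA^{(i)}_a$. We use two results of Bochi and Morris. First, $r_i$ is the least dimension of a nonzero $G^\circ$-invariant subspace of $V_i$, and $V_i$ is a direct sum of $t_i$ such subspaces of dimension $r_i$ \cite[Lemmas~5.1--5.3]{BoMo18}. Second, if $U_i\subseteq V_i$ are $G^\circ$-invariant subspaces of dimension $r_i$, then the potential
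\begin{equation}\label{eq:BM}
\iii\longmapsto\max_{g\in G}\prod_{i=1}^m\big\|A^{(i)}_\iii|_{gU_i}\big\|^{\beta_i}
\end{equation}
is submultiplicative and quasimultiplicative \cite[Theorem~6]{BoMo18}.

Let $\Omega_i$ be the set of $G^\circ$-isotypic components of $V_i$. By irreducibility $G$ permutes them transitively, so $n_i\coloneqq\#\Omega_i$ divides $t_i$. For each $G$-orbit $O\subseteq\prod_i\Omega_i$ define the submultiplicative potential
\[\Phi_O(\iii)\coloneqq\max_{(M_i)\in O}\prod_{i=1}^m\big\|A^{(i)}_\iii|_{M_i}\big\|^{\beta_i}.\]
Since $V_i$ is the direct sum of the members of $\Omega_i$, we have $\Phi\asymp\max_O\Phi_O$.

Fix $(M_i)\in O$ and irreducible $G^\circ$-invariant subspaces $U_i\subseteq M_i$. As $M_i$ is a direct sum of copies of $U_i$, we have $\|g|_{M_i}\|\asymp\|g|_{U_i}\|$ for $g\in G^\circ$. The same holds for $g\in G$ because $G^\circ$ has finite index. Applying this to the finitely many translates of $(M_i,U_i)$ shows that $\Phi_O$ is comparable to \eqref{eq:BM}. So $\Phi_O$ is quasimultiplicative and has a unique equilibrium state.

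For ergodic $\mu$ we have $\Lambda(\Phi,\mu)=\max_O\Lambda(\Phi_O,\mu)$. Hence every ergodic equilibrium state of $\Phi$ is the equilibrium state of some $\Phi_O$. Each orbit projects equivariantly onto every $\Omega_i$, so its cardinality is divisible by every $n_i$. The number of orbits is thus at most $n_1\cdots n_m/\lcm(n_1,\ldots,n_m)$. This number divides $t_1\cdots t_m/\lcm(t_1,\ldots,t_m)$. Indeed, the exponent of a prime in such a quotient is the sum of its $m$ exponents with the largest omitted, which is non-decreasing in each of them.

To attain the bound, take the alphabet $\Omega\coloneqq\prod_i\Z/t_i\Z$, and let $V_i$ have an orthonormal basis $(e_y)$ indexed by $\Z/t_i\Z$. Put $A^{(i)}_ae_y\coloneqq2e_{y+1}$ if $y=a_i$, and $A^{(i)}_ae_y\coloneqq e_{y+1}$ otherwise. The diagonal matrices $(A^{(i)}_{a'})^{-1}A^{(i)}_a$ separate the coordinates, and the coordinate axes are permuted cyclically. So each tuple is irreducible with $r_i=1$.

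Let $\mathbf1\coloneqq(1,\ldots,1)\in\Omega$, which has order $t\coloneqq\lcm(t_1,\ldots,t_m)$. For $x,a\in\Omega$ put $w_x(a)\coloneqq\prod_{i\colon a_i=x_i}2^{\beta_i}$. The sum $z\coloneqq\sum_aw_x(a)$ does not depend on $x$. Let $\nu_x$ be the product measure whose $n^{\mathrm{th}}$ coordinate has distribution $w_{x+(n-1)\mathbf1}/z$. Then
\[\Phi(\iii)=z^{|\iii|}\max_{x\in\Omega}\nu_x([\iii]),\]
so $P(\Phi)=\log z$. The measures $\nu_x$ are distinct and ergodic for $\sigma^t$, and $\sigma_*\nu_x=\nu_{x+\mathbf1}$. Their averages over the cosets of $\langle\mathbf1\rangle$ are therefore $t_1\cdots t_m/t$ distinct $\sigma$-ergodic measures. Each average $\mu$ satisfies $\mu([\iii])\leq z^{-|\iii|}\Phi(\iii)$. This implies $h(\mu)+\Lambda(\Phi,\mu)\geq\log z$, so $\mu$ is an equilibrium state.\qed

\section{Extension to subshifts of finite type}\label{se:sft}

Singular matrices can encode forbidden transitions, so Theorem~\ref{th:general} also gives new information about invertible matrices over other shift spaces.

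\begin{corollary}
Let $\Sigma\subseteq\Sigma_N$ be the subshift defined by an irreducible zero-one matrix $(q_{ab})$, let $A_1,\ldots,A_N\in GL_d(\R)$, and let $s\in(0,d)$. Among invariant measures on $\Sigma$, the quantity \eqref{eq:var} has at most $\binom ds$ ergodic maximisers if $s\in\Z$, and at most $\lceil s\rceil\binom d{\lceil s\rceil}$ otherwise. Each has support equal to $\Sigma$.
\end{corollary}

\begin{proof}
Let $e_1,\ldots,e_N$ be the standard basis of $\R^N$, and put $v_a\coloneqq\sum_bq_{ab}e_b$ and $B_a\coloneqq v_ae_a^\top$. Then $\|B_\iii\|\asymp1$ if $\iii$ is allowed in $\Sigma$, and $B_\iii=0$ otherwise. The maximisers are thus the equilibrium states of the potential $\varphi^s(A_\iii)\|B_\iii\|$ on the full shift. This potential has the form \eqref{eq:Phi} with $W=\WEDGE^k\R^d\otimes\R^N$, where $k=\lceil s\rceil$, and with the same $p$ as in Theorem~\ref{th:main}.

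Let $L=W^+/W^-$ be a composition factor with $L_a\neq0$ for some letter $a$, and let $\iii$ be an allowed word. Choose a word $\jjj$ which contains $\iii$, ends in $a$, and is such that $a\jjj$ is allowed. Then $B_\jjj v_a=v_a$, so $\jjj$ acts invertibly on $W'\coloneqq\WEDGE^k\R^d\otimes v_a$. It therefore acts invertibly on $(W^+\cap W')/(W^-\cap W')$, which contains $L_aL\neq0$. Hence $L_\jjj\neq0$, and so $L_\iii\neq0$.

In particular a fixed letter acts nontrivially on every non-null composition factor. That letter acts on $W$ with rank $\binom dk$, so there are at most $\binom dk$ such factors. Both assertions now follow from Theorem~\ref{th:general}.
\end{proof}

\end{document}
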